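\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Spectral Gap of Random Regular Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitriu and Zhu (2019) deduced from the spectral gap of random bipartite biregular graphs that random regular hypergraphs are almost Ramanujan. We give a direct and elementary proof of their theorem, with an explicit error term. The main step bounds the second moment of the characteristic polynomial of the non-backtracking operator, up to the optimal radius, by the Cauchy--Schwarz and AM--GM inequalities. Jensen's formula and a count of short closed walks then exclude outliers at both ends of the spectrum. The argument also proves Friedman's theorem for random regular graphs.
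\end{abstract}

\maketitle

\section{Introduction}

Hypergraphs record relations among more than two objects at a time, and much of the theory of expander graphs has been extended to them. As for graphs, expansion and the mixing of random walks can be estimated from the eigenvalues of an adjacency matrix, so one would like to know where these eigenvalues typically lie.

For random $d$-regular graphs, Alon \cite{Alon} conjectured that the nontrivial eigenvalues are at most $2\sqrt{d-1}+o(1)$. Broder and Shamir \cite{BS} obtained a bound of order $d^{3/4}$ by counting closed walks, and Friedman \cite{Friedman} proved the conjecture. Bordenave \cite{Bordenave} found a shorter proof based on high traces of the non-backtracking operator, and Huang, McKenzie and Yau \cite{HMY} determined the fluctuations of the extreme eigenvalues by resolvent methods. The simplest earlier proof that we know is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. It was written for the permutation model, and has been adapted to the configuration model of regular graphs \cite{Agarwal}, to random actions of free products of finite groups \cite{BJ}, and to block models \cite{Bowen}.

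For $(d,k)$-regular hypergraphs, the adjacency matrix was introduced by Feng and Li \cite{FL}. Following Li and Sol\'e \cite{LS}, such a hypergraph is called \textit{Ramanujan} when all eigenvalues other than $d(k-1)$ lie in the interval
\begin{align}\label{eq:Ramanujan}
|\lambda-k+2|\leq 2\sqrt q,\qquad q:=(d-1)(k-1).
\end{align}
The main result of Dumitriu and Zhu \cite[Theorem 4.3]{DZ} is that, for fixed $d\geq k\geq 3$, a uniformly random $(d,k)$-regular hypergraph satisfies \eqref{eq:Ramanujan} up to an error $o(1)$, asymptotically almost surely. Their proof is a reduction to the theorem of Brito, Dumitriu and Harris \cite{BDH} on bipartite biregular graphs. The work lies in that theorem, which is proved by Bordenave's method.

In this paper we prove the result of \cite{DZ} directly. Let $B$ be the non-backtracking operator in the configuration model. There are three steps.
\begin{itemize}
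\item For $|z|<q^{-1/2}$, the second moment $\E|\det(I-zB)|^2$ is bounded uniformly in the number $n$ of vertices (Theorem \ref{thm:moment}).
\item If $q^l\leq n$, then $\E\tr B^l\leq q^l+O(q^{l/2})$ (Lemma \ref{lem:trace}).
\item By a form of Jensen's formula (Lemma \ref{lem:Jensen}), these two bounds leave no room for a second large eigenvalue of $B$. This gives \eqref{eq:Ramanujan} with error $O((\log\log n/\log n)^2)$ (Theorem \ref{thm:main}).
\end{itemize}
Beyond textbook facts, we quote only the classical asymptotic count of $0$--$1$ matrices with given line sums, in order to pass from the configuration model to the uniform one.

The use of $\E|\det(I-zM)|^2$ to bound the spectral radius of a random matrix $M$ comes from Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, who combined it with limits of traces for matrices with independent entries; see \cite{Coste,CLZ} for sparse digraphs. The closest work to ours is that of Mohanty and Rajaraman \cite{MR}. They applied this second moment and Jensen's formula to a non-backtracking matrix of a random $d$-regular graph. By counting subgraphs they obtained the bound $C(\epsilon)\sqrt{d-1}$ with probability $1-\epsilon$, which falls short of the sharp constant.

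Our main contribution is the first step, which reaches the sharp radius without counting subgraphs. The Cauchy--Schwarz inequality separates the vertices from the hyperedges, and each side reduces to an inequality for one explicit polynomial in eight variables. The tools are standard. Exterior algebra has often been used to average characteristic polynomials (see \cite{Shcherbina,HPS}), and the Gaussian norm on polynomials is that of Bargmann \cite{Bargmann}. The second step is the argument of \cite{BS}. In the third step we insert a nonnegative weight into Jensen's formula, which brings in the trace and gives a bound that holds with probability tending to one.

In contrast with \cite{Bordenave,BDH}, we do not remove tangles, center the matrix, or enumerate walks by their shapes. In contrast with \cite{CGTV}, we need no rational dependence on $1/n$, no Markov brothers' inequality, and no passage to smooth test functions and distributions. The polynomial method does give more in the models where it has been carried out, namely strong convergence and polynomial error terms.

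Section \ref{sec:prelim} sets up the model and relates its adjacency matrix to $B$. Section \ref{sec:moment} contains the second moment bound, and Section \ref{sec:gap} deduces the spectral gap.

\section{Preliminaries}\label{sec:prelim}

We fix integers $d\geq k\geq 2$ with $d\geq 3$, and let $n$ run over the integers for which $m=nd/k$ is an integer. Put $N=nd=mk$. The letter $C$ denotes constants depending only on $d$ and $k$. We write $[n]=\{1,\dots,n\}$ and $[x]_h=x(x-1)\cdots(x-h+1)$.

\begin{definition}[regular hypergraph]
A simple \textit{$(d,k)$-regular hypergraph} on $[n]$ is a list of $m$ distinct $k$-element subsets of $[n]$, called hyperedges, that covers each vertex exactly $d$ times. Let $\mathcal H(n,d,k)$ be the set of these hypergraphs. Their \textit{incidence matrices} are the $n\times m$ matrices $X$ with entries in $\{0,1\}$, row sums $d$, column sums $k$, and distinct columns. The \textit{adjacency matrix} is $A=XX^\top-dI$. It has zero diagonal, and its other entries count the hyperedges through two given vertices.
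\end{definition}

\begin{definition}[configuration model]
Let $\pi$ be a uniformly random permutation of $[N]$. Let $G$ be the bipartite multigraph with vertex classes $V_1=[n]$ and $V_2=[m]$ and edge set $[N]$, in which edge $i$ joins $\alpha(i)=\lceil i/d\rceil\in V_1$ to $\beta(i)=\lceil \pi(i)/k\rceil\in V_2$. Let $X$ be the $n\times m$ matrix of edge multiplicities, and again put $A=XX^\top-dI$.
\end{definition}

In both cases $A$ is symmetric and nonnegative with row sums $d(k-1)$. We denote its eigenvalues by $d(k-1)=\lambda_1\geq\lambda_2\geq\dots\geq\lambda_n$.

\begin{definition}[non-backtracking operator]
Let $J_d$ be the $d\times d$ all-ones matrix, and let $S_d$ be the $N\times N$ block diagonal matrix with blocks $J_d-I$. Define $S_k$ likewise. For an $N\times N$ matrix $M$, let $M^\pi_{ij}=M_{\pi(i)\pi(j)}$. Put
\[
S=S_d,\qquad T=S_k^\pi,\qquad B=TS.
\]
\end{definition}

Thus $S_{ij}=1$ when $i$ and $j$ are distinct edges meeting in $V_1$, and $T_{ij}=1$ when they are distinct edges meeting in $V_2$. If $X$ is the incidence matrix of a hypergraph, then $B$ is its non-backtracking operator in the sense of \cite{ACKZ,DZ}. The next lemma is a case of the Ihara--Bass formula \cite{Bass}, and we include its short proof.

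\begin{lemma}\label{lem:Ihara}
The eigenvalues of $B$, with multiplicity, can be listed as $\mu_1=q,\mu_2,\dots,\mu_N$, and the non-real ones have modulus $\sqrt q$. Let $\rho=\max_{i\geq 2}|\mu_i|$. If $\rho\leq e^{\delta}\sqrt q$ with $\delta\geq 0$, then
\[
\max_{2\leq i\leq n}|\lambda_i-k+2|\leq 2\sqrt q\cosh\delta .
\]
\end{lemma}

\begin{proof}
Define $Y_{ia}=\mathbf 1_{\{\alpha(i)=a\}}$ and $Z_{ib}=\mathbf 1_{\{\beta(i)=b\}}$. Then $S=YY^\top-I$, $T=ZZ^\top-I$, $X=Y^\top Z$ and $Y^\top Y=dI$, so $Y^\top TY=A$. The symmetric matrix $T$ has eigenvalues $k-1$ and $-1$, with multiplicities $m$ and $N-m$. Checking on the two eigenspaces, for small $z$ we have
\[
(I+zT)^{-1}T=\frac{T-(k-1)zI}{(1-z)(1+(k-1)z)}.
\]
Since $I-zB=I+zT-zTYY^\top$, it follows that
\begin{align*}
\det(I-zB)&=\det(I+zT)\det\left(I-zY^\top(I+zT)^{-1}TY\right)\\
&=(1-z)^{N-m-n}(1+(k-1)z)^{m-n}\prod_{i=1}^n\left(1-(\lambda_i-k+2)z+qz^2\right).
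\end{align*}
So the eigenvalues of $B$ are copies of $1$ and $-(k-1)$, together with the two roots of $\mu^2-(\lambda_i-k+2)\mu+q$ for each $i$. Non-real roots are conjugate and have product $q$. For $i=1$ the roots are $q$ and $1$. For $i\geq 2$ their moduli are $e^{\pm\delta'}\sqrt q$ with $0\leq\delta'\leq\delta$, and their sum is $\lambda_i-k+2$.
\end{proof}

\section{Characteristic polynomial of the non-backtracking operator}\label{sec:moment}

This section proves the following estimate in the configuration model.

\begin{theorem}[second moment]\label{thm:moment}
Let $1/2\leq\theta<1$ and $|z|=\theta/\sqrt q$. Then
\[
\E|\det(I-zB)|^2\leq C(1-\theta)^{-7}.
\]
\end{theorem}

We first write $|\det(I-zB)|^2$ as an inner product. Let $\Lambda_N$ be the complex exterior algebra on $4N$ anticommuting generators $\xi_{i,a}$, where $i\in[N]$ and $a\in[4]$. We call $i$ a \textit{site}. A \textit{type} is a subset $\tau\subset[4]$, and it is even or odd according to its size. There are eight types of each parity. Let $\xi_{i,\tau}=\prod_{a\in\tau}\xi_{i,a}$, in increasing order of $a$. We omit braces, so that $\xi_{i,13}=\xi_{i,1}\xi_{i,3}$. The monomials
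\[
\xi_\sigma=\xi_{1,\sigma_1}\xi_{2,\sigma_2}\cdots\xi_{N,\sigma_N},
\]
indexed by words $\sigma$ of $N$ types, form a basis of $\Lambda_N$, which we declare orthonormal.

A permutation $\pi$ acts on $\Lambda_N$ by the algebra automorphism $\xi_{i,a}\mapsto\xi_{\pi(i),a}$. It permutes the basis up to signs, so it is unitary. Hence $P=\frac1{N!}\sum_\pi\pi$ is an orthogonal projection. For a real $N\times N$ matrix $M$, define
\[
\Phi(M)=\exp\Big(\sum_{i,j}M_{ij}\xi_{i,1}\xi_{j,2}\Big)\exp\Big(\sum_{i,j}M_{ij}\xi_{i,3}\xi_{j,4}\Big)\in\Lambda_N .
\]

\begin{lemma}\label{lem:CS}
For real $N\times N$ matrices $M,M'$ and $|\omega|=1$,
\[
\E\left|\det\left(I+\omega M^\pi (M')^{\top}\right)\right|^2\leq\|P\Phi(M)\|\,\|P\Phi(M')\|.
\]
\end{lemma}

\begin{proof}
Write $M_{UW}$ for the submatrix with rows $U$ and columns $W$. The first factor of $\Phi(M)$ is
\[
\prod_i\Big(1+\xi_{i,1}\sum_jM_{ij}\xi_{j,2}\Big)=\sum_{|U|=|W|}\pm\det(M_{UW})\prod_{i\in U}\xi_{i,1}\prod_{j\in W}\xi_{j,2},
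\]
with signs independent of $M$. The second factor has the same expansion in the remaining generators. Let $Q$ be the unitary automorphism that multiplies each $\xi_{i,1}$ by $\omega$, multiplies each $\xi_{i,3}$ by $\bar\omega$, and fixes the other generators. Expansion in principal minors and the Cauchy--Binet formula give
\[
\left|\det\left(I+\omega M(M')^{\top}\right)\right|^2=\Big|\sum_{|U|=|W|}\omega^{|U|}\det(M_{UW})\det(M'_{UW})\Big|^2=\langle Q\Phi(M),\Phi(M')\rangle .
\]
Replace $M$ by $M^\pi$ and note that $\Phi(M^\pi)=\pi^{-1}\Phi(M)$. Since $Q$ commutes with $P$, the expectation equals $\langle QP\Phi(M),P\Phi(M')\rangle$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

To compute these norms, we forget the labels of the sites. Let $\mathcal R$ be the algebra of polynomials in sixteen variables $x_\tau$, one for each type. The eight even variables commute with everything, and the eight odd variables anticommute and square to zero. Fix an order on the types. The ordered monomials $x^\nu=\prod_\tau x_\tau^{\nu_\tau}$, with $\nu_\tau\leq1$ for odd $\tau$, form a basis of $\mathcal R$. With $\nu!=\prod_\tau\nu_\tau!$, define a norm on $\mathcal R$ and a linear map $\gamma:\Lambda_N\to\mathcal R$ by
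\[
\Big\|\sum_\nu c_\nu x^\nu\Big\|^2=\sum_\nu\nu!\,|c_\nu|^2,\qquad\gamma(\xi_\sigma)=x_{\sigma_1}x_{\sigma_2}\cdots x_{\sigma_N}.
\]

\begin{lemma}\label{lem:Fock}
For every $f\in\Lambda_N$, we have $\|Pf\|^2=\|\gamma(f)\|^2/N!$.
\end{lemma}

\begin{proof}
Exchanging adjacent factors of types $\tau$ and $\tau'$ produces the sign $(-1)^{|\tau||\tau'|}$ in both algebras. Therefore $\gamma\pi=\gamma$ for every permutation $\pi$, just as $P\pi=P$. For each basis monomial $x^\nu$ of degree $N$, let $\xi^\nu$ be the monomial of the sorted word with multiplicities $\nu$, so that $\gamma(\xi^\nu)=x^\nu$.

If a word $\sigma$ repeats an odd type, then transposing those two sites negates $\xi_\sigma$, so both $P$ and $\gamma$ annihilate $\xi_\sigma$. Otherwise $\xi_\sigma=\pm\pi\xi^\nu$ for some $\pi$ and $\nu$. In that case $P\xi_\sigma=\pm P\xi^\nu$ and $\gamma(\xi_\sigma)=\pm x^\nu$, with the same sign. Consequently $\gamma(f)=\sum c_\nu x^\nu$ implies $Pf=\sum c_\nu P\xi^\nu$.

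The vectors $P\xi^\nu$ involve disjoint sets of words, so they are orthogonal. Exactly $\nu!$ permutations preserve the word of $\xi^\nu$. They move only sites of even type, and hence fix $\xi^\nu$. Thus $\|P\xi^\nu\|^2=\langle P\xi^\nu,\xi^\nu\rangle=\nu!/N!$.
\end{proof}

The next two lemmas hold for any block size $d\geq2$ dividing $N$, so they also apply with $(k,m)$ in place of $(d,n)$. Fix $1/2\leq\theta<1$ and put
\[
s=\sqrt{\frac{\theta}{d-1}},\qquad p=\gamma\big(\Phi(s(J_d-I))\big)\in\mathcal R,
\]
where $\Phi$ and $\gamma$ are taken on $d$ sites. The polynomial $p$ is homogeneous of degree $d$. The element $\Phi(sS_d)$ is the product of $n$ copies of $\Phi(s(J_d-I))$, placed on consecutive blocks of sites. Therefore
\begin{align}\label{eq:power}
\gamma(\Phi(sS_d))=p^n.
\end{align}
Write $p=p_0+p_1$, where $p_0$ consists of the terms with no odd variable. Then $p_0$ is an ordinary polynomial on $\mathbb C^8$. The following inequality is the source of the sharp constant.

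\begin{lemma}\label{lem:block}
For all $x\in\mathbb C^8$,
\[
|p_0(x)|^2\leq R(x)^d,\qquad\text{where}\quad R(x)=|x_\emptyset|^2+\theta\sum_{\tau\neq\emptyset\textnormal{ even}}|x_\tau|^2 .
\]
\end{lemma}

\begin{proof}
All sites in this proof lie in $[d]$. Since $(\sum_i\xi_{i,1})^2=0$, the first factor of $\Phi(s(J_d-I))$ equals $(1+s\sum_{i,j}\xi_{i,1}\xi_{j,2})\prod_h(1-s\xi_{h,12})$. Separate the terms with $i=j$, and use $1+s\sum_i\xi_{i,12}=\frac1d\sum_i(1+ds\,\xi_{i,12})$. The factor becomes
\begin{align}\label{eq:split}
\frac1d\sum_i\big(1+(d-1)s\,\xi_{i,12}\big)\prod_{h\neq i}(1-s\xi_{h,12})\;+\;s\sum_{i\neq j}\xi_{i,1}\xi_{j,2}\prod_{h\neq i,j}(1-s\xi_{h,12}).
\end{align}
The second factor is \eqref{eq:split} with $3,4$ in place of $1,2$. In their product, a term has even type at every site in just two cases.

In the first case, both factors come from the first sum. Each site $h$ then carries an expression $(1+as\,\xi_{h,12})(1+bs\,\xi_{h,34})$ with $a,b\in\{-1,d-1\}$, which $\gamma$ turns into the linear form
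\[
L(a,b)=x_\emptyset+as\,x_{12}+bs\,x_{34}+abs^2x_{1234}.
\]
Put $u=L(-1,-1)$, $v=L(d-1,-1)$, $v'=L(-1,d-1)$ and $w=L(d-1,d-1)$. The two distinguished sites agree in $d$ terms and differ in $d(d-1)$ terms. So this case contributes $\frac1d wu^{d-1}+\frac{d-1}{d}vv'u^{d-2}$.

In the second case, both factors come from the second sum, with the same set $\{i,j\}$. For each of the $d(d-1)$ ordered pairs $(i,j)$ we have
\[
\xi_{i,1}\xi_{j,2}\,(\xi_{j,3}\xi_{i,4}+\xi_{i,3}\xi_{j,4})=\xi_{i,14}\xi_{j,23}-\xi_{i,13}\xi_{j,24},
\]
and every other site contributes $u$. Since $(d-1)s^2=\theta$, the two cases give
\[
p_0=u^{d-2}K,\qquad K=\frac1d\,uw+\frac{d-1}{d}\,vv'+d\theta\,(x_{14}x_{23}-x_{13}x_{24}).
\]

Apply the AM--GM inequality to $d-2$ copies of $|u|^2$ and two copies of $|K|$, and then to each product in $K$. Using $\frac{d-2}{d}+\frac1{d^2}=\frac{(d-1)^2}{d^2}$, we get
\begin{align*}
|p_0|^{2/d}&\leq\frac{d-2}{d}|u|^2+\frac2d|K|\\
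&\leq\frac{(d-1)^2|u|^2+(d-1)(|v|^2+|v'|^2)+|w|^2}{d^2}+\theta\left(|x_{14}|^2+|x_{23}|^2+|x_{13}|^2+|x_{24}|^2\right).
\end{align*}
The last fraction is $\E|L(a,b)|^2$, where $a,b$ are independent and each equals $d-1$ with probability $1/d$ and $-1$ otherwise. These variables have mean $0$ and variance $d-1$, so $1,a,b,ab$ are orthogonal and
\[
\E|L(a,b)|^2=|x_\emptyset|^2+\theta|x_{12}|^2+\theta|x_{34}|^2+\theta^2|x_{1234}|^2 .
\]
As $\theta^2\leq\theta$, we conclude that $|p_0|^{2/d}\leq R$.
\end{proof}

The odd variables cost only a constant factor, because there are just eight of them.

\begin{lemma}\label{lem:norm}
We have $\|P\Phi(sS_d)\|^2\leq C(1-\theta)^{-7}$.
\end{lemma}

\begin{proof}
Let $g\in\mathbb C^8$ have independent standard complex Gaussian coordinates, so that $\E g_\tau^a\bar g_\tau^b=a!\,\mathbf 1_{\{a=b\}}$. Then $\|f\|^2=\E|f(g)|^2$ for every polynomial $f$ in the even variables. For each integer $h\geq0$, the multinomial theorem gives
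\begin{align}\label{eq:Gauss}
\E R(g)^h=h!\sum_{\nu\in\mathbb Z_{\geq0}^8,\ |\nu|=h}\theta^{\,h-\nu_\emptyset}\leq h!\,(1-\theta)^{-7}.
\end{align}

All monomials of $\Phi(s(J_d-I))$ have even degree in the generators. So each term of $p_1$ contains at least two odd variables, and $p_1^5=0$. Hence
\[
p^n=\sum_{j=0}^{\min\{4,n\}}\binom nj p_0^{n-j}p_1^j .
\]
Since $s\leq1$, each $p_1^j$ here is a combination of at most $C$ monomials with coefficients bounded by $C$. Write such a monomial as $yy'$. Here $y'$ is a product of $c$ distinct odd variables, with $2j\leq c\leq8$, and $y$ is a monomial of degree $dj-c$ in the even variables. As $\theta\geq1/2$, we have $|y|^2\leq(2R)^{dj-c}$. By Lemma \ref{lem:block} and \eqref{eq:Gauss},
\[
\|p_0^{n-j}yy'\|^2=\E|p_0(g)^{n-j}y(g)|^2\leq2^{4d}\,\E R(g)^{N-c}\leq2^{4d}(N-c)!\,(1-\theta)^{-7}.
\]
Moreover $\binom nj^2(N-c)!\leq N^c(N-c)!\leq CN!$. The triangle inequality now yields $\|p^n\|^2\leq CN!\,(1-\theta)^{-7}$. Lemma \ref{lem:Fock} and \eqref{eq:power} finish the proof.
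\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Let $t=\sqrt{\theta/(k-1)}$. Then $z=-\omega st$ for some $|\omega|=1$, and $I-zB=I+\omega(tS_k)^\pi(sS_d)^\top$. By Lemma \ref{lem:CS}, and Lemma \ref{lem:norm} for the block sizes $k$ and $d$,
\[
\E|\det(I-zB)|^2\leq\|P\Phi(tS_k)\|\,\|P\Phi(sS_d)\|\leq C(1-\theta)^{-7}.\qedhere
\]
\end{proof}

\section{Second eigenvalue of random regular hypergraphs}\label{sec:gap}

We now prove \cite[Theorem 4.3]{DZ} in the following quantitative form.

\begin{theorem}\label{thm:main}
Fix $d\geq k\geq3$. Let $d(k-1)=\lambda_1\geq\dots\geq\lambda_n$ be the adjacency eigenvalues of a uniformly random element of $\mathcal H(n,d,k)$. For large $n$, with probability at least $1-C/\log n$,
\[
\max_{2\leq i\leq n}|\lambda_i-k+2|\leq2\sqrt{(d-1)(k-1)}+C\left(\frac{\log\log n}{\log n}\right)^2 .
\]
\end{theorem}

The proof uses three more lemmas. The first is deterministic. It limits how far the small eigenvalues of a matrix can cancel the large ones in a trace.

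\begin{lemma}\label{lem:Jensen}
Let $M$ be a real matrix with eigenvalues $w_1,\dots,w_N$, and suppose that those of modulus greater than $1$ are real. For every even $l\geq2$,
\[
\sum_{i=1}^N\max\{|w_i|^l-1,0\}\leq\tr M^l+2l\int_0^{2\pi}\left|\det(I-e^{\ii\phi}M)\right|^2\frac{d\phi}{2\pi}.
\]
\end{lemma}

\begin{proof}
Define
\[
\psi(w)=\operatorname{Re}(w^l)+2l\int_0^{2\pi}(1+\cos l\phi)\log|1-we^{\ii\phi}|\,\frac{d\phi}{2\pi}.
\]
For $|w|\leq1$, the series $\log|1-we^{\ii\phi}|=-\operatorname{Re}\sum_{j\geq1}w^je^{\ii j\phi}/j$ converges in $L^2$. It shows that the integral is $-\operatorname{Re}(w^l)/(2l)$, so $\psi(w)=0$. For real $w$ with $|w|>1$, we have $|1-we^{\ii\phi}|=|w|\,|1-w^{-1}e^{\ii\phi}|$. Hence
\[
\psi(w)=w^l+2l\log|w|-w^{-l}\geq|w|^l-1 .
\]
So the left side of the lemma is at most $\sum_i\psi(w_i)$. To bound this sum, apply the inequality $(1+\cos l\phi)\log x\leq x^2$ to $x=|\det(I-e^{\ii\phi}M)|$.
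\end{proof}

The second lemma is the walk count of Broder and Shamir \cite{BS}, carried out in our model.

\begin{lemma}\label{lem:trace}
If $l\geq1$ and $q^l\leq n$, then $\E\tr B^l\leq q^l+Cq^{l/2}$ in the configuration model.
\end{lemma}

\begin{proof}
The trace counts the closed walks of length $2l$ in $G$ that start in $V_1$ and in which cyclically consecutive edges are distinct. The edges of such a walk form a connected subgraph $F$ of minimum degree at least $2$. Either $F$ is a cycle, possibly of length $2$, or it has more edges than vertices.

Suppose that $F$ is a cycle of length $2h$. Then $h$ divides $l$, and the walk is determined by its first $2h$ edges. There are $[n]_h(d(d-1))^h$ sequences of edges with the required incidences in $V_1$. Each has the required incidences in $V_2$ with probability $[m]_h(k(k-1))^h/[N]_{2h}$. The expected number of these walks is therefore
\[
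q^h\prod_{j=0}^{h-1}\frac{(N-jd)(N-jk)}{(N-2j-1)(N-2j)}\leq\frac{N}{N-1}\,q^h,
\]
because the factors with $j\geq1$ are at most $1$. The sum over $h\mid l$ is at most $q^l+Cq^{l/2}$.

For the other case, encode a walk by its first edge and its successive turns. A turn selects one of the $d-1$ other edges $i$ at a vertex of $V_1$, ordered by $i$, or one of the $k-1$ other edges at a vertex of $V_2$, ordered by $\pi(i)$. There are at most $Nq^l$ codes. Fix a code and follow it for $2l$ steps, revealing values of $\pi$ and $\pi^{-1}$ only as they are needed.

Call a step a \textit{collision} if it uses a new edge and ends at a vertex already visited. A newly revealed value is uniform among at least $N-2l\geq N/2$ possibilities, and at most $2ld$ of them lead to visited vertices. So each step is a collision with conditional probability at most $4ld/N$. The number of collisions is $|E(F)|-|V(F)|+1$, which is at least $2$ in the present case. These walks thus contribute at most
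\[
Nq^l\binom{2l}{2}\left(\frac{4ld}{N}\right)^2\leq Cl^4\leq Cq^{l/2}
\]
to the expectation.
\end{proof}

The third lemma is the usual passage to the uniform model. We use the following classical count \cite{BBK,Bender}. For fixed $d$ and $k$, the number of $n\times m$ matrices with entries in $\{0,1\}$, row sums $d$ and column sums $k$ is
\begin{align}\label{eq:count}
(1+o(1))\,e^{-q/2}\frac{N!}{(d!)^n(k!)^m}.
\end{align}

\begin{lemma}\label{lem:simple}
In the configuration model, let $\Omega$ be the event that $X$ has entries in $\{0,1\}$ and distinct columns. Given $\Omega$, the matrix $X$ is the incidence matrix of a uniformly random element of $\mathcal H(n,d,k)$. If $k\geq3$, then $\mathbb P(\Omega)\to e^{-q/2}$.
\end{lemma}

\begin{proof}
Each matrix counted in \eqref{eq:count} arises from exactly $(d!)^n(k!)^m$ permutations. This proves the first claim, and shows that $X$ has entries in $\{0,1\}$ with probability tending to $e^{-q/2}$. The expected number of pairs of equal columns with entries in $\{0,1\}$ is
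\[
\binom m2\binom nk\frac{(d(d-1))^k(k!)^2}{[N]_{2k}}=O(n^{2-k}),
\]
which tends to $0$ for $k\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin in the configuration model. Let $l$ be the largest even integer with $q^l\leq n$, and put $\theta=1-1/l$ and $r=\theta/\sqrt q$. By Lemma \ref{lem:Ihara}, the matrix $rB$ satisfies the hypothesis of Lemma \ref{lem:Jensen}. On the left side of that lemma, keep only the term of $\mu_1=q$ and one term with $i\geq2$ and $|\mu_i|=\rho$. This gives
\[
(rq)^l+(r\rho)^l-2\leq r^l\tr B^l+2l\int_0^{2\pi}\left|\det(I-re^{\ii\phi}B)\right|^2\frac{d\phi}{2\pi}.
\]
Take expectations and apply Lemma \ref{lem:trace} and Theorem \ref{thm:moment}. The term $(rq)^l$ cancels, leaving
\[
r^l\,\E\rho^l\leq2+C\theta^l+Cl(1-\theta)^{-7}\leq Cl^8 .
\]
Since $\theta^l\geq1/4$, we obtain $\E\rho^l\leq Cl^8q^{l/2}$. With $\delta=9(\log l)/l$, Markov's inequality gives
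\begin{align}\label{eq:rho}
\mathbb P\left(\rho>e^\delta\sqrt q\right)\leq C/l .
\end{align}
By Lemma \ref{lem:simple}, conditioning on $\Omega$ changes this bound by at most a constant factor. So \eqref{eq:rho} also holds for the uniform distribution on $\mathcal H(n,d,k)$. Outside the event in \eqref{eq:rho}, Lemma \ref{lem:Ihara} gives
\[
\max_{2\leq i\leq n}|\lambda_i-k+2|\leq2\sqrt q\cosh\delta\leq2\sqrt q+C\delta^2 .
\]
As $l=\log n/\log q+O(1)$, the theorem follows.
\end{proof}

\begin{remark}
The bound \eqref{eq:rho} also recovers the spectral gap of the non-backtracking operator \cite[Theorem 5.5]{DZ}.
\end{remark}

\begin{remark}
The assumption $k\geq3$ was used only to bound $\mathbb P(\Omega)$ from below. For $k=2$ and $d\geq3$, the event $\Omega$ says that the usual configuration model produces a simple $d$-regular graph, and $\mathbb P(\Omega)\to e^{-(d^2-1)/4}$ by \cite{Bollobas}. The same proof therefore shows that the nontrivial eigenvalues of a uniformly random $d$-regular graph are at most $2\sqrt{d-1}+o(1)$ in absolute value, asymptotically almost surely. This is Friedman's theorem.
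\end{remark}

\end{document}
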